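\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Diff}{Diff}
\newcommand{\one}{\mathbf{1}}

\title{Measurable Independent Transversals in Borel Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haxell's theorem says that a graph of maximum degree $\Delta$ whose vertices are divided into parts of size at least $2\Delta$ has an independent transversal. By compactness it extends to infinite graphs, but the transversal obtained in this way need not be measurable. The part size required for a measurable transversal has not been determined.

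We prove that the answer is $2\Delta+1$, for every $\Delta$ and with respect to every Borel probability measure. The main step is a theorem about finite graphs. Once the parts are larger than $2\Delta$, any partial independent transversal can be repaired to a full one at random, so that each part is changed with probability exponentially small in its distance from the missing parts. The same theorem gives measurable strong colorings with $3\Delta+1$ colors.
\end{abstract}

\medskip
\noindent{\small\textbf{Keywords:} independent transversals, descriptive combinatorics, local repair, strong coloring.}

\section{Introduction}

Many problems in combinatorics ask for one choice from each of several lists, subject to pairwise conflicts. Orientations, list colorings and matchings in bipartite hypergraphs are all of this kind. Their common language is that of \emph{independent transversals}: given a graph whose vertices are divided into parts, find an independent set with exactly one vertex in each part. For graphs of bounded degree, the basic existence theorem is due to Haxell.

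\begin{theorem}[Haxell~\cite{Hax95,Hax01}]\label{thm:haxell}
If a finite graph has maximum degree at most $\Delta\ge 1$ and every part has at least $2\Delta$ vertices, then there is an independent transversal.
\end{theorem}

The bound $2\Delta$ is optimal for every $\Delta$~\cite{ST06}. It is also about half of what the Lov\'asz Local Lemma and related counting arguments give. These reach $4\Delta$~\cite{WW22}, which is the correct constant under the weaker average-degree hypothesis that they use~\cite{GKTW23}.

Theorem~\ref{thm:haxell} passes to infinite graphs by compactness, but this uses the axiom of choice. In this paper we study the following question. If the graph and its partition are Borel, how large must the parts be to guarantee a \emph{measurable} independent transversal?

It is necessary to allow a null set of exceptions. A sinkless orientation of a $t$-regular graph is an independent transversal with $\Delta=1$: the part of a vertex consists of its $t$ half-edges, and the two halves of an edge are in conflict. For every $t$ there are $t$-regular Borel graphs with no Borel sinkless orientation~\cite{Mar16,Tho22}. So no part size guarantees a Borel transversal.

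Measurable versions are known for the theorems of Brooks~\cite{CMT16}, Vizing~\cite{GP20,Gre23} and Hajnal--Szemer\'edi~\cite{BC21}. For independent transversals, the general tools that we know of are measurable forms of the local lemma. They apply to shift actions~\cite{Ber19}, to graphs of subexponential growth~\cite{CGMPT16}, or under a stronger polynomial criterion~\cite{Ber23}. Even a measurable local lemma with the classical hypothesis would miss Haxell's constant, since the finite local lemma does.

\paragraph{Our results}
We determine the threshold exactly. It exceeds the finite one by a single vertex.

\begin{theorem}\label{thm:main}
Let $G$ be a Borel graph of maximum degree at most $\Delta\ge1$ on a standard Borel space $V$. Let $\pi\colon V\to I$ be a Borel map to a standard Borel space, with finite fibers $V_i=\pi^{-1}(i)$ satisfying
\[ |V_i|\ge 2\Delta+1\qquad\forall i\in I. \]
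Then for every Borel probability measure $\mu$ on $I$ there is a Borel independent set $T$ with $|T\cap V_i|=1$ for $\mu$-almost every $i$. For every $\Delta$, the statement is false with $2\Delta$ in place of $2\Delta+1$.
\end{theorem}

The measure need not be invariant, and nothing is assumed about the growth of $G$. As one special case, a Borel graph can be colored measurably from Borel lists of size $2d+1$ whenever each color in the list of a vertex occurs in the lists of at most $d$ of its neighbors.

Theorem~\ref{thm:main} rests on a statement about finite graphs. Call a part a \emph{hole} of a partial transversal if no vertex has been chosen from it. Distances between parts are measured in the graph that joins two parts when there is an edge between them.

\begin{theorem}\label{thm:repair}
Let $G$ be a finite graph of maximum degree at most $\Delta\ge 1$ with $n$ parts of size $t>2\Delta$, and put $\gamma=2\Delta/t$. Let $M$ be a partial independent transversal with set of holes $U$. Then there is a random independent transversal $T$ such that, for every part $j$,
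\[ \Pr[\,T\cap V_j\neq M\cap V_j\,]\le \frac{\gamma^{\dist(j,U)}}{1-\gamma}. \]
Moreover, some independent transversal differs from $M$ in at most $\bigl(2+\frac1{1-\gamma}\bigr)|U|^{\delta}n^{1-\delta}$ parts, where $\delta=\log_t(1/\gamma)>0$.
\end{theorem}

The partial transversal $M$ is arbitrary, which is what allows us to iterate the repair. For $t=2\Delta$ a single hole can force $(n-1)/2$ changes (Remark~\ref{rem:sharp}).

Our last result concerns \emph{strong colorings}, which are proper colorings that use every color exactly once in each part.

\begin{theorem}\label{thm:strong}
Let $G$ and $\pi$ be as in Theorem~\ref{thm:main}, with all parts of the same size $k\ge3\Delta+1$. For every Borel probability measure $\mu$ on $V$ there is a Borel map from a $\mu$-conull subset of $V$ to $\{1,\dots,k\}$ that is a proper coloring and is injective on every part.
\end{theorem}

For comparison, Haxell's bounds for finite graphs are $3\Delta-1$ in general~\cite{Hax04} and $(11/4+o(1))\Delta$ asymptotically~\cite{Hax08}. See also Theorem~\ref{thm:stable} for a quantitative form of Theorem~\ref{thm:main}.

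\paragraph{Context}
Consider first perfect matchings. One starts with a Borel partial matching and repeatedly flips augmenting paths~\cite{EL10}. The unmatched set shrinks, but the matchings converge only if the total measure of the flipped edges is under control. Lyons and Nazarov~\cite{LN11} obtain this control from expansion, which makes augmenting paths logarithmically short. The proofs of the measurable Vizing theorem~\cite{GP20,Gre23} likewise come down to finding small augmenting sets.

For transversals, filling a hole with a vertex $v$ evicts every chosen neighbor of $v$, and each evicted part must choose again. The changes therefore form a branching structure, and even at logarithmic depth such a structure can fill a constant fraction of the graph. In addition, the new choices may conflict with each other. Haxell's alternating tree argument resolves these conflicts by backtracking, and gives no bound on the number of parts that end up changed.

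\paragraph{Our Techniques}
Ignore for a moment the conflicts among new choices, and let each evicted part choose uniformly at random. A chosen vertex has at most $\Delta$ neighbors, so the probability of an eviction falls by a factor $\Delta/t$ in each generation. If the conflicts can be resolved at the price of a factor $2$ per generation, then the decay survives precisely when $t>2\Delta$. We prove that they can.

By duality, we may give each vertex a cost and look for a cheap repair. On any fixed set of parts there is a transversal of at most average cost~\cite{ABZ07}. The difficulty is that the set of parts to be changed depends on the transversal. We therefore treat all sets $S$ of parts together. We consider the independent sets inside $S$ whose $i$th most expensive vertex is not among the $it/2-1$ most expensive vertices of $S$, for any $i$. Such a set costs at most twice the average. We show that these sets form a complex that is as highly connected as the topological proof of Haxell's theorem requires. The point is to delete edges in an order for which an expensive edge can destroy cheap vertices at only one of its two ends. Brouwer's theorem then produces a set $S$ and a cheap independent set that evicts the parts of $S$. Finally, Ekeland's variational principle turns the finite repairs into a measurable solution.

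\subsection{Related work}

The topological approach to transversals is due to Aharoni and Haxell~\cite{AH00}, and the edge deletion argument that we adapt is Meshulam's~\cite{Mes03}. Aharoni and Berger~\cite{AB06} studied intersections of a complex with a matroid. Aharoni, Berger and Ziv~\cite{ABZ07} proved the weighted theorem mentioned above. We also use their way of extending a strong coloring by exchanging colors along a transversal.

The size $2\Delta+1$ appears in reconfiguration as well. Buys, Kang and Ozeki~\cite{BKO25} showed that it makes any two independent transversals reachable from each other by single changes. For fixed $\Delta$, polynomial time algorithms for finding and for reconfiguring transversals are given in~\cite{GH20} and~\cite{HH26}. These results bound the number of steps, whereas convergence in measure requires a sublinear bound on the number of parts that are changed.

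Fast distributed algorithms yield measurable solutions through Bernshteyn's transfer theorem~\cite{Ber23}. For list coloring, the algorithm of Fischer and Ghaffari~\cite{FG17} requires lists of size $Cd$ with a large constant $C$. On the negative side, exact Hall-type conditions do not suffice for measurable matchings~\cite{Lac88,Kun21}. Our example for parts of size $2\Delta$ is a blow-up of the standard irrational rotation obstruction. To handle measures that are not invariant we first pass to a measure under which neighborhoods grow by a bounded factor, as Greb\'ik does in~\cite{Gre23}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a graph of maximum degree at most $\Delta\ge1$ with parts $(V_i)_{i\in I}$. Edges inside a part play no role, so we delete them. We write $N(v)$ for the set of neighbors of $v$ and $V_S=\bigcup_{i\in S}V_i$. For a function $c$ and a set $X$ we write $c(X)=\sum_{x\in X}c(x)$. The \emph{part graph} has vertex set $I$, and joins $i$ and $j$ when $G$ has an edge between $V_i$ and $V_j$. Distances may be infinite, and $\gamma^\infty=0$.

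\begin{definition}[Partial transversal]
A \emph{partial independent transversal} is an independent set $M$ with at most one vertex in each part. If $M$ meets $V_j$, we call the common vertex $m_j$. Otherwise $j$ is a \emph{hole}. A vertex $v$ \emph{evicts} $j$ if $j$ is not a hole and $v\in N(m_j)$. We put $\Diff(M,T)=\{j: M\cap V_j\ne T\cap V_j\}$.
\end{definition}

\begin{definition}[Eviction matrix]\label{def:matrix}
Suppose that all parts have size $t>2\Delta$. The \emph{eviction matrix} of $M$ is given by
\[ P_M(i,j)=\frac2t\,\bigl|\{v\in V_i: v\text{ evicts }j\}\bigr|. \]
We also put $Q_M=\sum_{s\ge0}P_M^s$.
\end{definition}

The column sums of $P_M$ are at most $\gamma=2\Delta/t<1$, and its row sums are at most $2\Delta$. Also, $P_M^s(i,j)=0$ when $s<\dist(i,j)$. Hence for every $U\subseteq I$ and $j\in I$,
\begin{equation}\label{eq:decay}
\sum_{i\in U}Q_M(i,j)\le\sum_{s\ge\dist(j,U)}\gamma^s=\frac{\gamma^{\dist(j,U)}}{1-\gamma}.
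\end{equation}

\paragraph{Intuition}
The entry $P_M(i,j)$ is twice the probability that a uniformly random vertex of $V_i$ evicts $j$. So $Q_M(i,j)$ is the expected number of times that $j$ is evicted in a branching process started at $i$, in which each evicted part draws two random vertices. Our aim is to find a real repair that does no worse than this process.

\paragraph{Topology}
A space is \emph{$k$-connected} if it is nonempty and, for $0\le j\le k$, every map into it from the $j$-sphere extends to the $(j+1)$-ball. Thus $(-1)$-connected means nonempty. We identify a simplicial complex with its geometric realization, whose points are the probability vectors supported on a face. The suspension of a $(k-1)$-connected complex is $k$-connected~\cite{Hat02}. The independent sets of a matroid of rank at least $q$ form a $(q-2)$-connected complex~\cite{Bjo92}.

\paragraph{Measure}
We use three standard facts.
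\begin{enumerate}[(F1)]
\item A Borel graph of maximum degree $d\ge1$ has a Borel proper vertex coloring with $d+1$ colors, and a Borel proper edge coloring with $2d-1$ colors~\cite{KST99}.
\item Let $\Gamma$ be a locally finite Borel graph, and write $[x]$ for the component of $x$. Let $\nu$ be a Borel probability measure for which the neighborhood of every null set is null. Then there is a Borel function $\rho\ge0$ (the Radon--Nikodym cocycle) such that, for all Borel $\psi\ge0$,
\[ \int\sum_{x\in[y]}\psi(x,y)\,d\nu(y)=\int\sum_{y\in[x]}\psi(x,y)\rho(x,y)\,d\nu(x). \]
See~\cite[Section~8]{KM04}.
\item (Ekeland~\cite{Eke74}.) Let $\Psi\ge 0$ be a continuous function on a complete metric space with metric $d$. For every point $f$ there is a point $f^*$ with $d(f,f^*)\le\Psi(f)-\Psi(f^*)$, such that $d(f^*,f')>\Psi(f^*)-\Psi(f')$ for all $f'\neq f^*$.
\end{enumerate}
Choices from finite sets are made Borel by fixing a Borel linear order and taking the first admissible option.

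\section{The Repair Construction}\label{sec:construction}

In this section and the next, $G$ is finite and has $n$ parts, each of size $t>2\Delta$. The input consists of
\begin{itemize}
\item a partial independent transversal $M$ whose set $U$ of holes is nonempty,
\item a weight function $w\colon I\to[0,\infty)$, and
\item a set $Z\subseteq V\setminus M$ of at most $\Delta$ forbidden vertices.
\end{itemize}
The set $Z$ is needed only for Theorem~\ref{thm:strong}.

\subsection{The Complexes $K_S$}

Put $H=Q_Mw$, so that $H=w+P_MH$. The \emph{cost} of a vertex $v$ is
\[ c(v)=\sum_{j:\ v\text{ evicts }j}H(j). \]
By Definition~\ref{def:matrix},
\begin{equation}\label{eq:H}
H(i)=w(i)+\frac2t\,c(V_i)\qquad\forall i\in I.
\end{equation}
List the vertices as $v_1,\dots,v_{|V|}$ in order of non-increasing cost, and let $A_a=\{v_1,\dots,v_a\}$ for $0\le a\le |V|$. For nonempty $S\subseteq I$, let $K_S$ be the complex of all independent sets $\sigma\subseteq V_S\setminus Z$ such that
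\begin{equation}\label{eq:budget}
|\sigma\cap A_a|\le\frac2t\,|V_S\cap A_a|\qquad\text{for all }a.
\end{equation}
Notice that $K_{S'}\subseteq K_S$ when $S'\subseteq S$. Every set $\{v:c(v)>\theta\}$ is one of the $A_a$, so integrating \eqref{eq:budget} over $\theta\ge0$ gives
\begin{equation}\label{eq:cost}
c(\sigma)\le\frac2t\,c(V_S)\qquad\forall\sigma\in K_S.
\end{equation}
We show in Lemma~\ref{lem:KS} that $K_S$ is $(|S|-2)$-connected.

\subsection{Main Construction}

Let $\Lambda$ be the simplex of probability vectors on $I$, and let $\Lambda_S$ be its face of vectors supported in $S$. Set $\varepsilon=1/(2nt)$ and $\eta=\varepsilon^{n+1}$. The construction has three phases.

\begin{enumerate}[(I)]
\item \textbf{Mapping phase.} Build a continuous map $\Phi\colon\Lambda\to K_I$ with $\Phi(\Lambda_S)\subseteq K_S$ for all nonempty $S$, by induction on $|S|$. The boundary of $\Lambda_S$ is an $(|S|-2)$-sphere that has already been mapped into $K_S$. By Lemma~\ref{lem:KS} the map extends to $\Lambda_S$.

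\item \textbf{Equilibrium phase.} For $\lambda\in\Lambda$ let $\phi=\Phi(\lambda)$, a probability vector on $V$. Define the \emph{supply}, \emph{demand} and \emph{excess} of a part $j$ by
\[
s_j=\phi(V_j),\qquad
d_j=\begin{cases}1&j\in U,\\ \phi(N(m_j))&j\notin U,\end{cases}\qquad
e_j=(1+\eta)\frac{d_j}{\sum_i d_i}-s_j.
\]
Since $1\le\sum_i d_i\le n$, these are continuous in $\lambda$. Put $\bar e=\sum_j\lambda_je_j$ and $r_j=\max\{e_j-\bar e,0\}$. By Brouwer's theorem, Nash's map
\[ \lambda\mapsto\Bigl(\frac{\lambda_j+r_j}{1+\sum_i r_i}\Bigr)_{j\in I} \]
has a fixed point. From now on $\lambda$ is this fixed point, $S$ is its support, and $\sigma\in K_S$ is the support of $\phi=\Phi(\lambda)$.

\item \textbf{Extraction phase.} For each $j$ let $x_j$ be a vertex of $V_j$ that maximizes $\phi$. Put $D_0=U$, and obtain $D_{k+1}$ from $D_k$ by adding every part evicted by some $x_i$ with $i\in D_k$. With $D=D_n$, output
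\[ T=\{x_j:j\in D\}\cup\{m_j:j\notin D\}. \]
\end{enumerate}

The sets $D_k$ increase and $D_0\neq\emptyset$, so $D_{n-1}=D_n$. Thus every part evicted by a vertex $x_i$ with $i\in D$ belongs to $D$.

\section{Analysis}\label{sec:analysis}

We prove the following weighted form of Theorem~\ref{thm:repair}.

\begin{theorem}\label{thm:weighted}
The set $T$ is an independent transversal disjoint from $Z$, and
\[ w\bigl(\Diff(M,T)\bigr)\le\sum_{i\in U}\sum_{j\in I}Q_M(i,j)\,w(j). \]
\end{theorem}

If $U=\emptyset$, the same conclusion holds trivially with $T=M$. The proof of Theorem~\ref{thm:weighted} needs three lemmas. The first two justify the mapping phase.

Let $F$ be a graph on a set $W\subseteq V$, and let $b\colon\{0,\dots,|V|\}\to\mathbb Z_{\ge0}$. Write $K(F,b)$ for the complex of independent sets $\sigma$ of $F$ with $|\sigma\cap A_a|\le b(a)$ for all $a$.

\begin{lemma}\label{lem:conn}
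Let $F$ have maximum degree at most $\Delta$, let $b(0)=0$, and let $q\ge1$. Suppose that
\begin{equation}\label{eq:hyp}
|W\setminus A_a|>\Delta\bigl(2q-2-b(a)\bigr)\qquad\text{whenever }b(a)<q.
\end{equation}
Then $K=K(F,b)$ is $(q-2)$-connected.
\end{lemma}

\begin{proof}
We use induction on the number of edges of $F$, for all $W$, $b$ and $q$ at once.

When $b(a)<q$, the right side of \eqref{eq:hyp} is at least $q-1-b(a)$. Therefore $|W\setminus A_a|\ge q-b(a)$ for every $a$. In particular $|W|\ge q$, and the set $X$ of the last $q$ vertices of $W$ satisfies
\[ |X\cap A_a|=\max\{0,\,q-|W\setminus A_a|\}\le b(a). \]
If $q=1$, this shows that $K$ is nonempty. If $F$ has no edges, then $K$ is a laminar matroid containing $X$, so it has rank at least $q$. In both cases we are done.

Now let $q\ge2$ and suppose that $F$ has an edge. Let $u$ be the last vertex in our order that has a neighbor in $F$, and let $v$ be the last neighbor of $u$. Then $v$ precedes $u$, so for every $a$,
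\begin{equation}\label{eq:order}
u\in A_a\ \Longrightarrow\ v\in A_a\ \Longrightarrow\ N_F(u)\subseteq A_a.
\end{equation}
Let $K^-=K(F-uv,b)$, where only the edge is deleted. By induction $K^-$ is $(q-2)$-connected. If $\{v\}\notin K$, then $K=K^-$ and we are done. So assume that $\{v\}\in K$, and define
\[ W'=W\setminus\bigl(N_F(u)\cup N_F(v)\bigr),\qquad b'(a)=b(a)-\one[v\in A_a],\qquad L=K(F[W'],b'). \]
Then $b'\ge0$ and $b'(0)=0$.

We check \eqref{eq:hyp} for $W'$, $b'$ and $q-1$. Let $b'(a)<q-1$, so that $b(a)<q$. There are two cases.
\begin{itemize}
\item If $v\notin A_a$, then $b'(a)=b(a)$, and at most $2\Delta$ vertices were removed from $W\setminus A_a$.
\item If $v\in A_a$, then $b'(a)=b(a)-1$. By \eqref{eq:order}, only neighbors of $v$ were removed from $W\setminus A_a$, and there are at most $\Delta$ of them.
\end{itemize}
In both cases $|W'\setminus A_a|>\Delta(2q-4-b'(a))$. By induction $L$ is $(q-3)$-connected.

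Let $C$ be the complex of all sets $\alpha\cup\tau$ with $\alpha\subseteq\{u,v\}$ and $\tau\in L$. For $\tau\in L$ we have $\tau\cup\{v\}\in K$, and by the first implication in \eqref{eq:order} also $\tau\cup\{u\}\in K$. Hence $K\cap C$ is the suspension of $L$, which is $(q-2)$-connected. A face of $K^-$ that is not in $K$ has the form $\{u,v\}\cup\tau$ with $\tau\in L$. Thus
\[ K\subseteq K^-\subseteq K\cup C. \]

Let $C'$ be the $(q-1)$-skeleton of $C$. Since $K\cap C$ is $(q-2)$-connected, its identity map extends cell by cell to a map $(K\cap C)\cup C'\to K\cap C$. Together with the identity on $K$, this is a retraction of $K\cup C'$ onto $K$. Now take a map from the $j$-sphere to $K$, where $j\le q-2$. It extends to a map of the $(j+1)$-ball into $K^-\subseteq K\cup C$. The cells of $K\cup C$ outside $K\cup C'$ have dimension at least $q>j+1$. By cellular approximation we may therefore assume that the extension lies in $K\cup C'$. Composing it with the retraction gives an extension in $K$.
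\end{proof}

\begin{lemma}\label{lem:KS}
For every nonempty $S\subseteq I$, the complex $K_S$ is $(|S|-2)$-connected.
\end{lemma}

\begin{proof}
Put $q=|S|$, $W=V_S\setminus Z$, $n_a=|V_S\cap A_a|$ and $b(a)=\lfloor 2n_a/t\rfloor$. Then $K_S=K(G[W],b)$. Using $tq-n_a\ge0$, $t\ge2\Delta$ and $2n_a/t<b(a)+1$, we get
\[
|W\setminus A_a|\ \ge\ (tq-n_a)-\Delta\ \ge\ \frac{2\Delta}{t}(tq-n_a)-\Delta\ >\ \Delta\bigl(2q-2-b(a)\bigr).
\]
So Lemma~\ref{lem:conn} applies.
\end{proof}

The next lemma says that the equilibrium uses no part without a reason, and that it serves every part that the repair needs.

\begin{lemma}\label{lem:equilibrium}
\leavevmode
\begin{enumerate}[(a)]
\item Every $j\in S\setminus U$ is evicted by a vertex of $\sigma$.
\item For every $j\in D$ we have $x_j\in\sigma$. In particular $D\subseteq S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Some $j\in S$ has $e_j\le\bar e$, and hence $r_j=0$. As $\lambda$ is a fixed point and $\lambda_j>0$, it follows that $\sum_i r_i=0$. So $e_j\le\bar e$ for all $j$. Since $\bar e$ is the $\lambda$-average of the $e_j$, equality holds for all $j\in S$.

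The excesses add up to $\eta>0$, so $\bar e>0$. Every $j\in S$ thus has $e_j>0$, and so $d_j>0$. This proves (a).

Since $\sigma\subseteq V_S$, we have $\sum_{j\in S}s_j=1$. Consequently $|S|\,\bar e=\sum_{j\in S}e_j\le\eta$. Thus $e_j\le\eta$ for every $j\in I$, which gives
\begin{equation}\label{eq:supply}
s_j\ge d_j/n-\eta.
\end{equation}
We claim that $d_j\ge\varepsilon^k$ and $\phi(x_j)\ge\varepsilon^{k+1}$ for all $j\in D_k$ and $0\le k\le n$. The first inequality implies the second: by \eqref{eq:supply} and $\eta\le\varepsilon^k/(2n)$,
\[ \phi(x_j)\ge \frac{s_j}{t}\ge\frac{\varepsilon^k}{2nt}=\varepsilon^{k+1}. \]
The first inequality holds for $k=0$ because $d_j=1$ on $U$. If $j$ is evicted by $x_i$ with $i\in D_k$, then $d_j\ge\phi(x_i)\ge\varepsilon^{k+1}$. The claim follows by induction on $k$, and it implies (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
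The set $T$ has one vertex in each part, because $U\subseteq D$. By Lemma~\ref{lem:equilibrium}(b), its vertices lie in $\sigma$ or in $M$. Both sets are independent and avoid $Z$. There is no edge between $x_i$ with $i\in D$ and $m_j$ with $j\notin D$, since such an edge would put $j$ in $D$. Hence $T$ is an independent transversal disjoint from $Z$.

By Lemma~\ref{lem:equilibrium}(a) and the definition of $c$, we have $H(S\setminus U)\le c(\sigma)$. Moreover $\Diff(M,T)\subseteq D\subseteq S$. Using \eqref{eq:H} and then \eqref{eq:cost},
\[
w\bigl(\Diff(M,T)\bigr)\le w(S)=H(S)-\frac2t\,c(V_S)\le H(U)+c(\sigma)-\frac2t\,c(V_S)\le H(U).
\]
As $H=Q_Mw$, this is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:repair}]
Assume that $U\ne\emptyset$, take $Z=\emptyset$, and let $g(j)=\sum_{i\in U}Q_M(i,j)$. By Theorem~\ref{thm:weighted}, for every $w\ge0$ some independent transversal $T$ has $w(\Diff(M,T))\le\sum_j g(j)w(j)$. By the minimax theorem there is a distribution on independent transversals with $\Pr[j\in\Diff(M,T)]\le g(j)$ for all $j$. The first assertion now follows from \eqref{eq:decay}.

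For the second, let $h=|U|$ and $s_0=\log_t(n/h)$. The bounds on row and column sums give
\[ \sum_{i\in U}\sum_jP_M^s(i,j)\le\min\{h(2\Delta)^s,\ n\gamma^s\}. \]
Both terms equal $h^\delta n^{1-\delta}$ at $s=s_0$. Summing the first over $s\le s_0$ and the second over $s>s_0$ yields $\sum_jg(j)\le\bigl(2+\frac1{1-\gamma}\bigr)h^\delta n^{1-\delta}$.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $t=2\Delta$, and arrange an odd number $n\ge3$ of parts in a cycle. Split each part into a left and a right half, and join each right half completely to the next left half. An independent transversal must use only left halves or only right halves. Now leave one hole, and let each other part use the half that faces the hole along the shorter arc. Every repair of this partial transversal changes at least $(n-1)/2$ parts.
\end{remark}

\section{Potential Functions}\label{sec:potential}

We first extend Theorem~\ref{thm:weighted} to infinite graphs, with no claim of measurability.

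\begin{lemma}\label{lem:infinite}
Let $I$ be arbitrary, let all parts have size $t>2\Delta$, and let $M$ have a finite set $U$ of holes. For any $w\colon I\to[0,\infty)$ and any $Z\subseteq V\setminus M$ with $|Z|\le\Delta$, there is an independent transversal $T$ disjoint from $Z$ that satisfies the inequality in Theorem~\ref{thm:weighted}.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:weighted} to the finitely many parts within distance $k$ of $U$. Their eviction matrix is a principal submatrix of $P_M$, so the resulting transversal $T_k$ satisfies the required bound. Pass to a subsequence along which the choice in every part at finite distance from $U$ is eventually constant. Let $T$ take these limiting choices, and let it agree with $M$ on all other parts. The bound is preserved by Fatou's lemma.
\end{proof}

To treat transversals and strong colorings together, we work in the following setting. A \emph{labeling problem} consists of a Borel graph $\Gamma$ of bounded degree on a standard Borel space $Y$, a finite set $\Sigma$ of labels, and a Borel assignment of forbidden pairs of labels to the edges. A \emph{partial solution} is a map $f\colon Y\to\Sigma\cup\{\bot\}$ that places no forbidden pair on any edge. Its set of holes is $U(f)=f^{-1}(\bot)$. Replacing labels by $\bot$ turns a partial solution into a partial solution.

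\begin{definition}[Repairable problem]\label{def:repairable}
A labeling problem is \emph{repairable} if there are constants $C>0$ and $0<\kappa<1$ with the following property. For every Borel partial solution $f$, with $U=U(f)$, there is a Borel function $g\colon U\times Y\to[0,\infty)$ that vanishes on pairs in different components of $\Gamma$ and satisfies:
\begin{enumerate}[(R1)]
\item $\sum_{x\in U}g(x,y)\le C\kappa^{\dist(y,U)}$ for all $y\in Y$;
\item for all $x\in U$ and $w\colon Y\to[0,\infty)$ there is a partial solution $f'$, not necessarily Borel, with $U(f')\subseteq U\setminus\{x\}$ and
\[ \sum_{y:\,f'(y)\ne f(y)}w(y)\le\sum_y g(x,y)w(y). \]
\end{enumerate}
\end{definition}

Fix a repairable problem and a Borel probability measure $\mu$ on $Y$. By (F1) there are Borel involutions $\tau_1,\dots,\tau_\ell$, with $\ell\ge1$, that move points only along edges and together cover all edges. Define
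\[ \nu=\frac12\sum_{\omega}(2\ell)^{-|\omega|}\,\omega_*\mu, \]
where $\omega$ runs over all finite words in the $\tau_i$, including the empty word. This is a probability measure with $\nu\ge\mu/2$ and $\nu(\tau_iA)\le2\ell\,\nu(A)$. With $\beta=1+2\ell^2$ it follows that
\begin{equation}\label{eq:growth}
\nu\{y:\dist(y,A)\le s\}\le\beta^s\nu(A)
\end{equation}
for every Borel set $A$. In particular (F2) applies to $\nu$, and we let $\rho$ be the resulting function.

Choose $\delta_0\in(0,1)$ with $\kappa\beta^{\delta_0}<1$, and put $C_1=C/(1-\kappa\beta^{\delta_0})$. For Borel partial solutions we define a distance and a potential by
\[ d(f,f')=\nu\{y:f(y)\ne f'(y)\},\qquad \Psi(f)=\frac{2C_1}{\delta_0}\,\nu\bigl(U(f)\bigr)^{\delta_0}. \]

\begin{lemma}\label{lem:step}
If $f$ is a Borel partial solution with $\nu(U(f))>0$, then there is a Borel partial solution $\hat f$ with $0<d(f,\hat f)\le\Psi(f)-\Psi(\hat f)$.
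\end{lemma}

\begin{proof}
Write $U=U(f)$ and $h=\nu(U)$. For $x\in U$ let $H(x)=\sum_{y\in[x]}g(x,y)\rho(x,y)$. By (F2), (R1) and \eqref{eq:growth},
\[
\int_UH\,d\nu=\int\sum_{x\in U}g(x,y)\,d\nu(y)\le C\sum_{s\ge0}\kappa^s\min\{1,\beta^sh\}\le C\sum_{s\ge0}\kappa^s(\beta^sh)^{\delta_0}=C_1h^{\delta_0}.
\]
So the set $U'=\{x\in U:H(x)\le C_1h^{\delta_0-1}\}$ has positive measure.

For $R\ge1$, an \emph{$R$-patch} at $x$ is a partial solution $f''$ that agrees with $f$ outside the ball of radius $R$ around $x$, has $f''(x)\ne\bot$, and satisfies
\[ \sum_{y:\,f''(y)\ne f(y)}\rho(x,y)\le C_1h^{\delta_0-1},\qquad \sum_{y\in U(f'')\setminus U}\rho(x,y)\le\frac12. \]
We claim that every $x\in U'$ has an $R$-patch for some $R$. Apply (R2) with $w=\rho(x,\cdot)$ on $[x]$ and $w=0$ elsewhere. The points changed by $f'$ have total weight at most $H(x)<\infty$. Hence, for some $R\ge1$, those at distance exactly $R$ from $x$ have weight at most $1/2$. Define
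\[
f''(y)=\begin{cases}
f'(y)&\text{if }\dist(x,y)<R,\\
\bot&\text{if }\dist(x,y)=R\text{ and }f'(y)\ne f(y),\\
f(y)&\text{otherwise.}
\end{cases}
\]
On the points at distance at most $R$, the map $f''$ arises from $f'$ by erasing labels. On the points at distance at least $R$, it arises from $f$ by erasing labels. Every edge lies within one of these two sets, so $f''$ is a partial solution. It changes only points that $f'$ changes, and its new holes are at distance exactly $R$. This proves the claim.

Having an $R$-patch is a Borel condition, since only finitely many labelings of the ball need to be examined. So for some $R$, the points of $U'$ that have an $R$-patch form a Borel set of positive measure. By (F1), applied to the $(2R+1)$st power of $\Gamma$, this set has a Borel subset $A$ of positive measure whose points are at pairwise distance at least $2R+2$. Choose an $R$-patch at each $x\in A$ in a Borel way, and let $\hat f$ be the result of applying all of them. No edge meets two of the balls, so $\hat f$ is a Borel partial solution.

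Let $\hat h=\nu(U(\hat f))$. Applying (F2) to the changed points and to the new holes gives
\[ d(f,\hat f)\le C_1h^{\delta_0-1}\nu(A),\qquad \hat h\le h-\nu(A)+\tfrac12\nu(A). \]
In particular $d(f,\hat f)>0$. By concavity, $h^{\delta_0}-\hat h^{\delta_0}\ge\delta_0h^{\delta_0-1}\nu(A)/2$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:transfer}
For every Borel partial solution $f$ of a repairable problem there is a Borel partial solution $f^*$ with $\mu(U(f^*))=0$ and $d(f,f^*)\le\Psi(f)$.
\end{proposition}

\begin{proof}
Identify Borel partial solutions that agree $\nu$-almost everywhere. The resulting metric space is complete. Indeed, a Cauchy sequence has a subsequence that is eventually constant at almost every point, by the Borel--Cantelli lemma. Take the limiting value at those points and $\bot$ at all others. This is a Borel partial solution, and it is the limit of the sequence.

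The potential $\Psi$ is continuous. Let $f^*$ be the point given by (F3). Lemma~\ref{lem:step} shows that $\nu(U(f^*))=0$, and hence $\mu(U(f^*))=0$.
\end{proof}

We can now prove the measurable theorems. In both cases we apply Proposition~\ref{prop:transfer} to the partial solution $f\equiv\bot$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Keep $t=2\Delta+1$ vertices of each part and number them in a Borel way. Let $\Gamma$ be the part graph, whose degree is at most $t\Delta$. Let the labels be $1,\dots,t$, and forbid the pairs that name adjacent vertices. Partial solutions are then the same as partial independent transversals. For a Borel partial independent transversal $M$, put $g(x,y)=Q_M(x,y)$. Condition (R1) is \eqref{eq:decay}. For (R2), delete the parts of all holes other than $x$ and apply Lemma~\ref{lem:infinite} with $Z=\emptyset$. The deletion only replaces $P_M$ by a principal submatrix. So the problem is repairable, which proves the first assertion.

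For the second, let $I=\mathbb R/\mathbb Z$ with Lebesgue measure $\mu$. Let $\theta$ be irrational, and consider the involutions $a(x)=-x$ and $b(x)=\theta-x$. Put $V_x=\{x\}\times\{a,b\}\times\{1,\dots,\Delta\}$. Join $(x,\tau,i)$ to $(\tau(x),\tau,j)$ for all $i,j$ and $\tau\in\{a,b\}$, whenever $\tau(x)\ne x$. The maximum degree is $\Delta$ and the parts have size $2\Delta$.

Suppose that a Borel independent set meets almost every part exactly once. Let $A$ and $B$ be the sets of $x$ at which it uses a vertex of type $a$ and of type $b$, respectively. Then $\mu(A)+\mu(B)=1$, while $A\cap B$, $A\cap a(A)$ and $B\cap b(B)$ are null. So $\mu(A)=\mu(B)=1/2$, and $a(A)=B$ and $b(B)=A$ up to null sets. Thus $A$ is almost invariant under $b\circ a$, which is the rotation by $\theta$. This contradicts the ergodicity of the rotation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
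Let $Y=V$, and obtain $\Gamma$ from $G$ by making every part a clique. The labels are the colors $1,\dots,k$, and equal colors are forbidden on each edge of $\Gamma$. We show that this problem is repairable. Put $t=2\Delta+1$ and $\gamma=2\Delta/t$.

Let $f$ be a Borel partial solution with holes $U$. Extend it to a Borel map $\bar f$ that is a bijection from each part onto $\{1,\dots,k\}$. For a color $\alpha$, let $M^\alpha=f^{-1}(\alpha)$, let $I^\alpha$ be the set of parts that it meets, and let $m_i^\alpha$ be its vertex in $V_i$. For $i\in I^\alpha$, call $u\in V_i$ \emph{exchangeable} if no $G$-neighbor of $m_i^\alpha$ has color $\bar f(u)$ under $f$. The vertex $m_i^\alpha$ is exchangeable, and at most $\Delta$ vertices of $V_i$ are not. So we can choose, in a Borel way, $t$ exchangeable vertices in each such part, including $m_i^\alpha$. They induce a partitioned graph $G^\alpha$ in which $M^\alpha$ is an independent transversal. Let $P^\alpha$ and $Q^\alpha$ be its matrices from Definition~\ref{def:matrix}, extended by zero outside $I^\alpha\times I^\alpha$.

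For $x\in U$, let $\alpha=\bar f(x)$ and $J(x)=\{i\in I^\alpha:m_i^\alpha\in N(x)\}$. Notice that $\pi(x)\notin I^\alpha$. Define
\[ g(x,y)=\one[y=x]+\sum_{i\in J(x)}Q^\alpha\bigl(i,\pi(y)\bigr). \]

We verify (R1). For fixed $\alpha$ and $i$, at most $\Delta$ holes $x$ with $\bar f(x)=\alpha$ have $i\in J(x)$. If $i\in J(x)$ and $(P^\alpha)^s(i,\pi(y))>0$, then $x$ and $y$ are within distance $2s+2$ in $\Gamma$. The column sums of $(P^\alpha)^s$ are at most $\gamma^s$, and therefore
\[ \sum_{x\in U}g(x,y)\le\one[y\in U]+\frac{k\Delta}{1-\gamma}\,\gamma^{\dist(y,U)/2-1}. \]
This is (R1) with $\kappa=\sqrt\gamma$.

We verify (R2). Let $Z$ be the set of neighbors of $x$ in $G^\alpha$, and let $M=M^\alpha\setminus Z$. The holes of $M$ in $G^\alpha$ are the parts in $J(x)$, and $P_M\le P^\alpha$ entrywise. Give part $i$ the weight $w(V_i)$, and let $T=\{u_i:i\in I^\alpha\}$ be the transversal of $G^\alpha$ from Lemma~\ref{lem:infinite}. Obtain $f'$ from $f$ as follows. Color $x$ with $\alpha$. Whenever $u_i\ne m_i^\alpha$, color $u_i$ with $\alpha$ and color $m_i^\alpha$ with $\bar f(u_i)$.

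Within a part we have at most exchanged two values of $\bar f$, so the colors there remain distinct. The new class of $\alpha$ is $T\cup\{x\}$, which is independent in $G$ because $T$ avoids $Z$. Any other color class gains only vertices of $M^\alpha$. These are pairwise non-adjacent, and by exchangeability they have no neighbor in the old class. So $f'$ is a partial solution with $U(f')\subseteq U\setminus\{x\}$. It changes only $x$ and vertices in the parts of $\Diff(M,T)$. By Lemma~\ref{lem:infinite}, their total weight is at most $\sum_yg(x,y)w(y)$.
\end{proof}

Say that the part graph \emph{preserves} $\mu$ if every Borel involution that moves points only along its edges preserves $\mu$. In that case $\nu=\mu$, and the distance bound in Proposition~\ref{prop:transfer} gives the following strengthening of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:stable}
For every $\Delta$ there are $C_\Delta,\delta_\Delta>0$ such that the following holds. In the setting of Theorem~\ref{thm:main}, suppose that all parts have size $2\Delta+1$ and that the part graph preserves $\mu$. Let $M$ be a Borel partial independent transversal whose holes have measure $h$. Then $T$ can be chosen so that $\mu(\Diff(M,T))\le C_\Delta h^{\delta_\Delta}$.
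\end{theorem}

\section{Conclusion and Open Problems}

We have shown that one extra vertex per part is necessary and sufficient to make Haxell's theorem measurable. The proof has two ingredients. Limiting the number of expensive vertices in an independent set, at the price of a factor $2$ in its cost, preserves the connectivity needed for a transversal. A fixed point then matches the set of parts that choose again with the set of parts that are evicted. The slack $2\Delta/t<1$ is used only to sum the resulting geometric series.

Our repair comes from Brouwer's theorem, and we do not know how to compute it in polynomial time with the guarantee of Theorem~\ref{thm:repair}. There is also a gap for strong colorings. The example in the proof of Theorem~\ref{thm:main} shows that $2\Delta$ colors do not suffice, while Theorem~\ref{thm:strong} uses $3\Delta+1$.

\begin{question}
Does Theorem~\ref{thm:strong} hold for all $k\ge2\Delta+1$?
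\end{question}

\end{document}
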